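\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.75,hscale=0.75]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fU}{\mathfrak U}
\newcommand{\IX}{{I_\fX}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\CH}{CH}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
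\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A converse to the balancing conditions]{A converse to the balancing conditions in global tropical geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the germs of tropical curves in the skeleton of a strictly semi-stable formal scheme that come from analytic curves. The criterion involves only one stratum of the special fiber. It holds over any non-trivially valued non-archimedean field, with no projectivity assumption, and it strengthens Yu's balancing condition to an equivalence. For projective strata we show that balancing accounts for all linear constraints. When the open stratum is also affine, we characterize realizability up to scaling and arbitrarily small error by inequalities between intersection numbers. The error cannot be removed in general. For maximally degenerate K3 surfaces we give an exact numerical criterion.
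\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

At each vertex of the tropicalization of a curve in $\mathbb G_\mathrm m^n$, the outgoing weights add up to zero. Locally there is no other restriction. Indeed, if $w_1+\dots+w_r=0$ in $\Z^n$ and $z_1,\dots,z_r$ have distinct reductions, then the curve $z\mapsto\prod(z-z_l)^{w_l}$ has a vertex with weights $w_l$. We determine what replaces this equivalence when $\R^n$ is replaced by the skeleton of a degeneration.

Let $k$ be a field which is complete for a non-trivial non-archimedean valuation. We take $k$ algebraically closed, since weights are computed after extension of the ground field (see Remark \ref{rem:field}). Let $\fX$ be a strictly semi-stable formal scheme over $k^\circ$ of relative dimension $n\ge1$. Its special fiber has components $D_i$, $i\in\IX$, with associated line bundles $L_i$ and sections $s_i$. Let $\tau\colon\fX_\eta\to S_\fX\subset\R^\IX$ be Berkovich's retraction onto the skeleton. Throughout the paper we fix a point $v\in S_\fX$ with coordinates in $\val(k^\times)$, and put
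\[I=\{i\mid v_i>0\},\qquad D_I=\bigcap_{i\in I}D_i,\qquad \partial D_I=D_I\cap\bigcup_{j\notin I}D_j,\qquad D_I^\circ=D_I\setminus\partial D_I.\]
For a complete curve $B$ mapping to $D_I$, put $\alpha(B)=(B\cdot L_i)_i\in\Z^\IX$.

Let $f\colon C\to\fX_\eta$ be a morphism from a compact quasi-smooth curve, with $v\notin\tau f(\partial C)$. Each edge $e$ of the tropical curve $\tau f(C)$ starting at $v$ has a weight $\widetilde w_e\in\Z^\IX$. For discretely valued ground fields and projective $D_I$, Yu proved that $\sigma_v=\sum_e\widetilde w_e$ belongs to $\alpha(\CH_1(D_I)_\Q)$ \cite[Theorem 1.1]{Yu1}. For proper $C$, he later showed that $\sigma_v$ comes from an effective integral cycle \cite[\S4]{Yu2}. Related statements are due to Gross and Siebert \cite[Proposition 1.15]{GS} and to Cartwright \cite{Car}. Gubler, Jell and Rabinoff \cite[\S9]{GJR} proved a linear balancing condition in all dimensions, over any non-trivially valued field. All these conditions are necessary ones, and they involve only the sum of the weights. The question asked in \cite{Yu1} concerns the whole shape of the tropical curve at $v$, and we take it in the following form.

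\bigskip
\paragraph{\textbf{Question}} Which weighted configurations of edges at $v$ come from analytic curves?
\bigskip

Let $\Theta\subset\R^\IX$ be the tangent cone of $S_\fX$ at $v$. A \emph{star} is a finite formal sum $\mu=\sum_u\mu(u)[u]$, where $u$ runs over the primitive integral vectors of $\Theta$ and $\mu(u)\in\Z_{\ge0}$. We write $[mu]=m[u]$ for integers $m\ge0$. For a function $\phi$ on the integral points of $\Theta$, we put
\[\sigma(\mu)=\sum_u\mu(u)u,\qquad\langle\mu,\phi\rangle=\sum_u\mu(u)\phi(u),\qquad|\mu|=\sum_u|\mu(u)|\,\|u\|,\]
where $\|\cdot\|$ is the $\ell^1$-norm. The star of $f$ is $\mu_v(f)=\sum_e[\widetilde w_e]$. It is the germ at $v$ of the weighted tropical curve. Stars of this form are called \emph{realizable}. We allow $C$ to be disconnected or empty.

\begin{defin}\label{def:framed}
A \emph{framed curve} consists of a smooth connected projective curve $B$ over $\widetilde k$, a morphism $g\colon B\to D_I$ whose image meets $D_I^\circ$, and non-zero rational sections $\xi_i$ of $g^*L_i$ for $i\in\IX$, such that $\xi_j=g^*s_j$ for $j\notin I$ and $\bigotimes_i\xi_i=1$ under the trivialization $\bigotimes_i L_i\simeq\cO$ of Section \ref{sec:skeleton}. Its \emph{contact vectors} and its star are
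\[w(p)=(\ord_p\xi_i)_i\in\Theta\quad(p\in B),\qquad\mu(B)=\sum_{p\in B}[w(p)].\]
\end{defin}

Our main theorem answers the question with no assumption on $D_I$.

\begin{thm}\label{thm:main}
A star is realizable if and only if it is a finite sum of stars of framed curves. The sums of weights $\sigma_v$ that occur are exactly the elements of the monoid generated by the vectors $\alpha(B)$, where $B\subset D_I$ runs over the complete irreducible curves meeting $D_I^\circ$.
\end{thm}

Thus realizability depends only on $D_I$ with its line bundles and sections. It does not depend on the smoothing $\fX$, on the position of $v$ in its face, or on whether $k$ has equal or mixed characteristic. The main point is the converse direction: a framed curve with non-zero star always lifts, even when it has high genus or is rigid.

We next ask how much of this criterion is visible in intersection theory. Assume that $D_I$ is projective, and call $\mu$ \emph{balanced} if $\sigma(\mu)\in\alpha(\CH_1(D_I))$.

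\begin{thm}\label{thm:linear}
Assume that $D_I$ is projective.
\begin{enumerate}[(i)]
\item A star $\mu$ is balanced if and only if $\mu+\nu$ is realizable for some realizable star $\nu$.
\item If $\fX$ is projective, every balanced star is a $\Q$-linear combination of stars $\mu_v(f)$ of proper curves.
\end{enumerate}
\end{thm}

So there are no further linear equations or congruences on realizable stars. There are, however, further inequalities. In Section \ref{sec:toroidal} we attach to each admissible subdivision $\Sigma$ of $\Theta$ a smooth projective variety $Y_\Sigma$ of dimension $n$. It compactifies a torus torsor $U\to D_I^\circ$, and has one boundary divisor $E_u$ for each primitive ray generator $u\in\Sigma(1)$. We say that $\Sigma$ is \emph{adapted} to $\mu$ if $\supp\mu\subset\Sigma(1)$. A function $\phi$ on $\Theta$ is \emph{$\Sigma$-linear} if it is linear with rational coefficients on each cone of $\Sigma$. It defines a $\Q$-divisor $E_\phi=\sum_u\phi(u)E_u$.

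We call $\mu$ \emph{almost realizable} if for every $\eps>0$ there are an integer $N\ge1$ and a star $\nu$ with $|\nu|\le\eps N$ such that $N\mu+\nu$ is realizable. The directions of the edges of $\mu$ are not perturbed in this definition.

\begin{thm}\label{thm:ineq}
Assume that $D_I$ is projective, and let $\mu$ be a star.
\begin{enumerate}[(i)]
\item Let $\Sigma$ be adapted to $\mu$. If $\langle\mu,\phi\rangle\ge0$ for every $\Sigma$-linear $\phi$ such that $E_\phi$ is pseudo-effective, then $\mu$ is almost realizable.
\item Assume that $D_I^\circ$ is affine or that $n\le2$. Then $\mu$ is almost realizable if and only if $\langle\mu,\phi\rangle\ge0$ for every $\Sigma$ and every $\Sigma$-linear $\phi$ such that $E_\phi$ has non-negative degree on all irreducible curves of $Y_\Sigma$ meeting $U$.
\end{enumerate}
\end{thm}

For K3 surfaces neither scaling nor an error term is needed. We say that $v$ is of \emph{Looijenga type} if $n=2$ and $(D_I,\partial D_I)$ is a point, or $\mathbf P^1$ with two points, or a projective rational surface with an anticanonical cycle of rational curves. This holds at every point when $\fX$ is a Kulikov model of type III.

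\begin{thm}\label{thm:K3}
Let $v$ be of Looijenga type, and let $\Sigma$ be adapted to a star $\mu$.
\begin{enumerate}[(i)]
\item The star $\mu$ is realizable if and only if there is a divisor $\beta$ on $Y_\Sigma$ with $\beta\cdot E_u=\mu(u)$ for all $u\in\Sigma(1)$, which is the sum of an integral nef divisor and of $(-1)$-curves meeting $U$, repetitions being allowed.
\item Assume that $(D_I,\partial D_I)$ is a toric pair, or that $D_I$ is a surface and $\partial D_I$ is negative definite. Then $\mu$ is realizable if and only if it is balanced.
\end{enumerate}
\end{thm}

\begin{eg}\label{eg:quartic}
Consider the degeneration of quartic surfaces in \cite[Example 1.3]{Yu1}. Its skeleton is the boundary of a tetrahedron. For $0\le i\le3$, the component $D_i$ is a plane blown up at four points on each of the lines $D_i\cap D_j$ with $j<i$.

Away from the vertices, and at the vertex of $D_0$, the stratum is toric. There the realizable stars are the balanced ones.

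On $D_3$ the boundary is a triangle of $(-3)$-curves, so it is negative definite. The map $\alpha$ sends the exceptional curves to the vectors $e_j-e_3$, which generate the lattice spanned by $\Theta$. Hence \emph{every} star is realizable at this vertex.

At the vertex of $D_2$, put $u_j=e_j-e_2$. The exceptional curves and a line give $u_0$, $u_1$ and $u_0+u_1+u_3$, so again every star is balanced. But every realizable star satisfies
\[\sum_e\min\big(\widetilde w_e^0,\widetilde w_e^1\big)\le\sum_e\widetilde w_e^3,\]
where superscripts denote coordinates. It suffices to check this on framed curves. For a cover of an exceptional curve both sides vanish. For a curve of degree $d>0$ over the plane, the right side is $d$ and the left side is at most $d$. Consequently $[u_0+u_1]$ is not even almost realizable, although it has the same sum of weights as the realizable star $[u_0]+[u_1]$. No condition on $\sigma_v$ alone can therefore be sufficient.
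\end{eg}

\begin{eg}\label{eg:torsion}
Let $M$ be a line bundle of degree zero on a complex elliptic curve, and let $Y=\mathbf P(\cO\oplus M)$. Let $Z_0,Z_\infty$ be the two disjoint sections and $F$ a fiber. In $Y\times\Spec\mathbb C[\![t]\!]$, blow up these three curves one after another inside the strict transform of the special fiber. After completion and base change we obtain a strictly semi-stable $\fX$ having $Y$ as a component, with boundary $Z_0+Z_\infty+F$. Let $v$ be its vertex and $\mu=[u_F]$.

The coefficients of $\mu$ are the intersection numbers of the boundary curves with the nef divisor $Z_0$. So $\mu$ is almost realizable by Theorem \ref{thm:ineq}(i). By Theorem \ref{thm:main}, $N\mu$ is realizable if and only if $Y\setminus(Z_0\cup Z_\infty)$ contains a complete effective $1$-cycle of degree $N$ over the elliptic curve. This happens exactly when $M^{\otimes N}$ is trivial: take norms in one direction, and $N$-th roots of a trivialization in the other.

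The N\'eron--Severi lattice of $Y$, its nef and pseudo-effective cones, and the boundary classes do not depend on $M$. Hence these data do not determine realizability, even up to scaling, and the error $\nu$ cannot be removed from either part of Theorem \ref{thm:ineq}.
\end{eg}

We do not know whether Theorem \ref{thm:ineq}(ii) holds for non-affine $D_I^\circ$ when $n\ge3$. Like the balancing conditions, our results concern one vertex at a time. Whole tropical curves have additional obstructions already in the toric case \cite{Spe}. Obstructions beyond balancing for fan curves in tropical planes were studied in \cite{BK,GSW}.

\bigskip
\paragraph{\textbf{Plan}} Section \ref{sec:skeleton} fixes notation. In Section \ref{sec:reduction} we pass from analytic curves to framed curves. In Section \ref{sec:lifting} we lift framed curves and prove Theorem \ref{thm:main}. Theorems \ref{thm:linear}, \ref{thm:ineq} and \ref{thm:K3} are proved in Sections \ref{sec:toroidal}, \ref{sec:ineq} and \ref{sec:K3} respectively.

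\section{Strictly semi-stable formal schemes and systems of divisors}\label{sec:skeleton}

We write $k^\circ$, $k^{\circ\circ}$ and $\widetilde k$ for the valuation ring, its maximal ideal and the residue field. Fix $a\in k^{\circ\circ}\setminus0$. The formal scheme $\fX$ is finitely presented over $k^\circ$, and is covered by charts $\fU$ with \'etale morphisms
\begin{equation}\label{eq:chart}
\fU\longrightarrow\Spf\Big(k^\circ\big\{T_i\ (i\in K),\ S_1^\pm,\dots,S^\pm_{n+1-|K|}\big\}\Big/\Big(\prod_{i\in K}T_i-a\Big)\Big).
\end{equation}
Here $K$ is the set of $i$ such that $D_i$ meets $\fU$, and $T_i$ cuts out $D_i$ in $\fU_s$. Using one element $a$ for all charts is what allows $S_\fX$ to be embedded in $\R^\IX$ as in \cite{Yu1}. As there, we assume that the non-empty strata $D_K$ are irreducible.

The function $\val T_i$ is independent of the chart \cite[\S5]{Ber}. Since $\fX_s$ is reduced, two choices of $T_i$ therefore differ by a unit. Setting $T_i=1$ for $i\notin K$, we obtain an effective Cartier divisor on $\fX$, with line bundle $L_i$ and canonical section $s_i$. There is a unique trivialization $\bigotimes_iL_i\simeq\cO_\fX$ sending $\bigotimes_is_i$ to $a$. We have $\tau(x)=(\val s_i(x))_i$, computed in local frames on $\fX$.

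\begin{defin}
A \emph{system} $\bM=(M_i,t_i)_{i\in\IX}$ on a scheme or formal scheme over $k^\circ$ consists of line bundles $M_i$, sections $t_i$ of $M_i$, and a trivialization $\bigotimes_iM_i\simeq\cO$ sending $\bigotimes_it_i$ to $a$. Isomorphisms of systems preserve the sections and the trivialization.
\end{defin}

Thus $\bL=(L_i,s_i)$ is a system on $\fX$. The tangent cone $\Theta$ is the union of the cones
\[\Theta_K=\Big\{w\in\R^K\ \Big|\ \sum_iw_i=0,\ w_j\ge0\text{ for }j\in K\setminus I\Big\}\]
over all $K\supset I$ with $D_K\ne\emptyset$. We fix $c_i\in k^\circ$ such that
\[\val c_i=v_i,\qquad c_j=1\text{ for }j\notin I,\qquad\prod_ic_i=a.\]

Finally we recall the weights from \cite[\S5]{Yu1}. Over a short open segment of an edge $e$ next to $v$, the curve $C$ is a disjoint union of open annuli. On each of them $\tau f$ is an affine function of the valuation of a coordinate, with slope in $\Z^\IX$. The weight $\widetilde w_e$ is the sum of these slopes, oriented away from $v$.

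\section{From analytic curves to framed curves}\label{sec:reduction}

We use semi-stable reduction as in \cite[\S4]{Yu2}, but keep track of the individual slopes.

\begin{prop}\label{prop:necessary}
Every realizable star is a finite sum of stars of framed curves.
\end{prop}
\begin{proof}
Let $f\colon C\to\fX_\eta$ be as in Section \ref{sec:intro} and put $h=\tau f$. The compact set $h^{-1}(v)$ lies in the smooth curve $C\setminus\partial C$, which is strictly analytic. Replacing $C$ by a compact neighborhood of this set does not change the star, so we may assume that $C$ is strictly analytic.

By semi-stable reduction \cite{BL,Duc}, $f$ extends to a morphism $\fC\to\fX$ from a strictly semi-stable model, and we may add any finite set of points of type 2 to the vertices of $S_\fC$. An invertible function has constant valuation on an open disc, and affine valuation on an open annulus. Hence $h$ factors through the retraction to $S_\fC$ and is affine on its edges. After adding vertices, $h^{-1}(v)\cap S_\fC$ is a subgraph. Then $\mu_v(f)$ is the sum of the terms $[w]$, where $w$ runs over the outgoing slopes of $h$ at the vertices of this subgraph.

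Let $x$ be such a vertex and $B$ the corresponding component of $\fC_s$. It is smooth, and it is proper because $x\notin\partial C$ \cite{Tem}. As $h(x)=v$, the generic point of $B$ maps to $D_I^\circ$, so we obtain $g\colon B\to D_I$. The section $c_i^{-1}f^*s_i$ has absolute value $1$ at $x$. It reduces to a non-zero rational section $\xi_i$ of $g^*L_i$, and $(B,g,\xi)$ is a framed curve.

For a function of absolute value $1$ at $x$, the slope of its valuation in the direction $p\in B$ is the order at $p$ of its reduction (\cite[\S3]{BL}, \cite[\S5]{BPR}). So the slope of $h$ in the direction $p$ is $w(p)$. It is zero unless $p$ is a node of $\fC_s$. Therefore $x$ contributes exactly $\mu(B)$.
\end{proof}

\section{Deformation of framed curves}\label{sec:lifting}

Let $Z$ be a $k^\circ$-scheme on which $a$ is nilpotent, and let $\bM$ be a system on $Z$. Consider the functor which sends a $Z$-scheme $Z'$ to the set of $k^\circ$-morphisms $f\colon Z'\to\fX$ equipped with an isomorphism $f^*\bL\simeq\bM_{Z'}$. It is represented by a closed subscheme $W(\bM)$ of a torus torsor over $\fX\times_{k^\circ}Z$, whose formation commutes with base change. The next lemma expresses the logarithmic smoothness of $\fX$, in the manner of Olsson \cite{Ols}.

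\begin{lem}\label{lem:smooth}
The scheme $W(\bM)$ is smooth over $Z$.
\end{lem}
\begin{proof}
The question is local. We work in a chart \eqref{eq:chart}, and trivialize the $M_i$ compatibly with the trivialization of their product. An isomorphism of systems is then a tuple of units $(\theta_i)$ with
\[\prod_i\theta_i=1,\qquad\theta_i\,f^*T_i=t_i\quad(i\in K),\qquad\theta_i=t_i\quad(i\notin K).\]
The last equations confine us to the open subset of $Z$ where the $t_i$ with $i\notin K$ are invertible. The middle equations determine the $f^*T_i$, and the relation $\prod_{i\in K}f^*T_i=a$ follows from $\prod_it_i=a$. What remains free are $|K|-1$ of the units $\theta_i$ and the units $f^*S_l$. Since \eqref{eq:chart} is \'etale, $W(\bM)$ is locally \'etale over $\mathbb G_{\mathrm m,Z}^n$.
\end{proof}

Let $(B,g,\xi)$ be a framed curve and $P=\{p\mid w(p)\ne0\}$. Choose any smooth projective lifting $\cB$ of $B$ over $k^\circ$, and lift each $p\in P$ to a section $\mathbf p$, with local equation $z_p$. Let $r_p$ be the function on the analytic generic fiber $\cB_\eta$ which equals $\val z_p$ on the residue disc of $p$ and vanishes elsewhere.

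\begin{thm}\label{thm:lifting}
If $P\ne\emptyset$, there are a positive $\eps\in\val(k^\times)$ and a morphism
\[f\colon C=\{x\in\cB_\eta\mid r_p(x)\le\eps\text{ for all }p\in P\}\longrightarrow\fX_\eta\]
such that $\tau f(x)=v+\sum_{p\in P}r_p(x)\,w(p)$.
\end{thm}

We place $B$ in a surface in which its conormal bundle is ample. As in Grauert's study of exceptional curves \cite{Gra}, obstructions then occur in finitely many orders only. Making $\eps$ small lets us begin the deformation beyond these orders.

\begin{proof}
Put $\mathbf P=\sum_{p\in P}\mathbf p$ and $M_i=\cO_\cB\big(\sum_pw_i(p)\mathbf p\big)$, with canonical rational section $1_i$. Since $\sum_iw_i(p)=0$, the product of the $M_i$ is trivialized by $\bigotimes_i1_i$. For $j\notin I$ the section $1_j$ is regular.

\emph{Step 1: a first thickening.} On $\cB\otimes k^\circ/a$, define a system $\bM^0=(M_i,t_i^0)$ by $t_i^0=0$ for $i\in I$ and $t_j^0=1_j$ for $j\notin I$. The morphism $g$ and the isomorphisms $g^*L_i\simeq M_i|_B$ sending $\xi_i$ to $1_i$ define a section of $W(\bM^0)$ over $B$.

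The field $\widetilde k$ is the filtered colimit of the rings $k^\circ/\pi$ with $|a|\le|\pi|<1$, and $W(\bM^0)$ is locally of finite presentation. By \cite[8.14.2]{EGA}, the section extends over $\cB\otimes k^\circ/\pi$ for some such $\pi$. Taking $|\pi|$ closer to $1$, we may assume that $\pi^2$ divides $c_i$ for all $i\in I$.

Let $\mathcal E$ be the pullback to $B$ of the relative tangent bundle of $W(\bM^0)$. As $P\ne\emptyset$, we can choose an integer $m_0\ge\max_{i,p}|w_i(p)|$ such that
\begin{equation}\label{eq:vanishing}
H^1\big(B,\mathcal E(mP)\big)=0\quad\text{for all }m\ge m_0.
\end{equation}
Choose $b\in k^{\circ\circ}$ with $b^{m_0}=\pi$.

\emph{Step 2: the source.} Let $\cC\to\cB$ be the affine morphism given locally by $\cO_\cB[y]/(zy-b)$, where $z$ is a local equation of $\mathbf P$. The elements $y=b/z$ generate an invertible ideal $\cJ$. Let $\cC_m$ be the subscheme defined by $\cJ^m$. Then
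\[\cC_1=\cB\otimes k^\circ/b,\qquad\cJ^m/\cJ^{m+1}\simeq\cO_{\cC_1}(m\mathbf P).\]
Put $t_i=c_i1_i$. For $|w|\le m_0$, the function $\pi z^w=y^{m_0}z^{m_0+w}$ is regular on $\cC$. Hence for $i\in I$, the section $t_i$ of the pullback of $M_i$ is regular and divisible by $\pi$. So $\bM=(M_i,t_i)$ is a system on $\cC$.

On $\cC_{m_0}$ we have $\pi=0$, and $\bM$ coincides there with the pullback of $\bM^0$. Step 1 therefore provides a section of $W(\bM|_{\cC_{m_0}})$.

\emph{Step 3: all higher orders.} Suppose that this section has been extended to $\cC_m$, with $m\ge m_0$. By Lemma \ref{lem:smooth}, its local extensions to $\cC_{m+1}$ form a torsor under $\mathcal E_1(m\mathbf P)$. Here $\mathcal E_1$ is the pullback of the relative tangent bundle to $\cC_1$, so that $\mathcal E_1|_B=\mathcal E$. On a projective curve over $k^\circ/b$, the first cohomology of a vector bundle is finitely generated and commutes with base change. By \eqref{eq:vanishing} and Nakayama's lemma, $H^1(\cC_1,\mathcal E_1(m\mathbf P))=0$. We thus obtain compatible sections over all the $\cC_m$.

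\emph{Step 4: the generic fiber.} Choose $b'$ with $b'^2=b$, and construct $\cC'$ from $b'$ as in Step 2. The formula $y=b'y'$ defines a morphism $\cC'\to\cC$, which maps $\cC'\otimes k^\circ/b'^m$ into $\cC_m$. The sections of Step 3 therefore give a morphism $f$ from the $b'$-adic completion of $\cC'$ to $\fX$, together with an isomorphism $f^*\bL\simeq\bM$. The generic fiber of this completion is the curve $C$ of the statement, for $\eps=\val b'$. For $x\in C$ we have
\[\val s_i(f(x))=\val t_i(x)=v_i+\sum_pr_p(x)\,w_i(p).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In Theorem \ref{thm:lifting}, the boundary of $C$ has one point for each $p\in P$, and this point maps to $v+\eps w(p)\ne v$. The formula for $\tau f$ gives $\mu_v(f)=\mu(B)$. Framed curves with $P=\emptyset$ have zero star and can be omitted. Taking disjoint unions and using Proposition \ref{prop:necessary}, we obtain the first assertion.

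For a framed curve, $\sigma(\mu(B))=(\deg g^*L_i)_i=\alpha(g_*B)$. Conversely, the normalization of any complete irreducible curve in $D_I$ meeting $D_I^\circ$ can be framed: choose the $\xi_i$ arbitrarily for all $i\in I$ but one, and solve for the last. This proves the second assertion.
\end{proof}

\begin{rem}\label{rem:field}
The proof does not use the irreducibility of the $D_i$ or of the strata. So if $\fX$ is given over an arbitrary complete non-trivially valued field $k_0$, the theorem applies after base change to the completed algebraic closure. Pushing cycles forward recovers \cite[Theorem 1.1]{Yu1}. Moreover, a framed curve is defined over a finite extension of $\widetilde{k_0}$, and the construction only adjoins the $c_i$ and finitely many roots. Hence every realizable star is realized over a finite extension of $k_0$.
\end{rem}

\section{Toroidal compactifications and linear constraints}\label{sec:toroidal}

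From now on $D_I$ is projective. Let $U$ be the variety of tuples $(x,(\xi_i))$, where $x\in D_I^\circ$ and the $\xi_i\in L_i|_x$ satisfy $\xi_j=s_j(x)$ for $j\notin I$ and $\bigotimes_i\xi_i=1$. It is a torsor over $D_I^\circ$ under a torus of dimension $|I|-1$.

Let $\overline\Sigma$ be a complete projective unimodular fan in $\{w\in\R^\IX\mid\sum_iw_i=0\}$ such that every $\Theta_K$ is a union of cones. We call its restriction $\Sigma$ to $\Theta$ an \emph{admissible} subdivision. By star subdivisions, any finite set of primitive vectors of $\Theta$ is contained in $\Sigma(1)$ for some admissible $\Sigma$. We can also arrange that no two of these vectors lie in a common cone.

We use the standard toroidal construction \cite{KKMS}. On a small neighborhood $O\subset D_I$ of a point of $D_K^\circ$, trivialize the $L_i$ compatibly with their product, using $s_j$ for $j\notin K$. The $s_j$ with $j\in K\setminus I$ define a smooth morphism $O\to\mathbb A^{K\setminus I}$. The toric variety $X_K$ of the fan $\Sigma|_{\Theta_K}$ is proper over $\mathbb A^{K\setminus I}$. Changes of trivialization act through the torus, so the varieties $O\times_{\mathbb A^{K\setminus I}}X_K$ glue to a smooth variety $Y=Y_\Sigma$, proper over $D_I$. It is projective, since a strictly convex function on $\overline\Sigma$ gives a relatively ample divisor. The complement of $U$ is a simple normal crossing divisor $\partial Y=\sum_{u\in\Sigma(1)}E_u$. The tautological rational section $\xi_i$ has divisor $\sum_uu_iE_u$.

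A framed curve is the same as a morphism $B\to Y$ whose image meets $U$. For every $p\in B$ and every $\Sigma$-linear $\phi$, we have
\begin{equation}\label{eq:contact}
w(p)=\sum_u\ord_p(E_u)\,u,\qquad\langle\mu(B),\phi\rangle=E_\phi\cdot B.
\end{equation}
The second formula holds because the $u$ with $\ord_p(E_u)>0$ span a cone of $\Sigma$.

Call an effective $1$-cycle on $Y$ \emph{good} if its components meet $U$ and avoid $E_u\cap E_{u'}$ for all $u\ne u'$. Theorem \ref{thm:main} and \eqref{eq:contact} give the following.

\begin{lem}\label{lem:good}
Let $\Sigma$ be adapted to $\mu$. Then $\mu$ is realizable if and only if there is a good cycle $\beta$ with $\beta\cdot E_u=\mu(u)$ for all $u\in\Sigma(1)$.
\end{lem}

Fix $i_0\in I$. For $j\ne i_0$ with $D_{I\cup\{j\}}\ne\emptyset$, put $\epsilon_j=e_j-e_{i_0}\in\Theta$.

\begin{lem}\label{lem:class}
Let $\mu$ be balanced, and assume that $\Sigma(1)$ contains $\supp\mu$ and all the $\epsilon_j$. Then there is $\beta\in\CH_1(Y)$ with $\beta\cdot E_u=\mu(u)$ for all $u\in\Sigma(1)$.
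\end{lem}
\begin{proof}
Write $\sigma(\mu)=\alpha(\gamma)$. By the moving lemma \cite[\S11.4]{Ful}, we may assume that the components of $\gamma$ meet $D_I^\circ$. Framing them lifts $\gamma$ to a cycle $\gamma'$ on $Y$. The integers $m_u=\mu(u)-\gamma'\cdot E_u$ satisfy $\sum_um_uu=0$. It suffices to show that every such relation has the form $(\beta'\cdot E_u)_u$ with $\beta'\in\CH_1(Y)$.

The $\epsilon_j$ are linearly independent, so the group of relations is generated by the relations $u=\sum_{j\ne i_0}u_j\epsilon_j$. Each of them involves only rays of one cone $\Theta_K$. Fix $K$. A wall between two maximal cones of $\Sigma|_{\Theta_K}$ defines a complete invariant curve in $X_K$. It lies over the origin of $\mathbb A^{K\setminus I}$, so it also appears in the fiber of $Y$ over a point of $D_K^\circ$. Its intersection numbers with the $E_u$ form a relation among the rays of the two cones, with coefficient $1$ on the two rays outside the wall.

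Since $\Theta_K$ is convex, its maximal cones are connected through walls. Modulo the wall relations, every ray generator in $\Theta_K$ is therefore an integral combination of those of one maximal cone. The latter are independent, so the wall relations generate all relations in $\Theta_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
(i) If $\nu$ and $\mu+\nu$ are realizable, then $\mu$ is balanced by Theorem \ref{thm:main}. Conversely, take $\Sigma$ and $\beta$ as in Lemma \ref{lem:class}. By the moving lemma, $\beta$ is the class of a difference $\beta_+-\beta_-$ of good cycles. By Lemma \ref{lem:good} we can take $\nu=\sum_u(\beta_-\cdot E_u)[u]$.

(ii) Keep $\Sigma$ and $\beta$. Apply Lemma \ref{lem:smooth} to the constant system $(\cO,c_i)$ over the rings $k^\circ/a^m$. We obtain a smooth formal scheme $\mathfrak W$, which parametrizes frames $\xi_i$ of the $L_i$ with $s_i=c_i\xi_i$ and $\bigotimes_i\xi_i=1$. Its generic fiber is $\tau^{-1}(v)$ and its special fiber is $U$.

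Let $A$ be an ample line bundle on $\fX$. Let $\lambda$ be an integral strictly convex piecewise linear function on $\overline\Sigma$, and let $Q$ be the finite set of characters $\chi\in\Z^\IX/\Z(1,\dots,1)$ with $\chi+\lambda\ge0$. We use multi-index notation $L^\chi$, $s^\chi$, $c^\chi$, $\xi^\chi$. For large $m$, all the bundles $A^m\otimes L^{-\chi}$ with $\chi\in Q$ are very ample. Given sections $\theta_\chi$ of them, the section
\[\sum_{\chi\in Q}\theta_\chi\,c^{-\chi}s^\chi\]
of $A^m$ on $\fX_\eta$ is regular on $\mathfrak W$, and reduces to $\sum_\chi\widetilde\theta_\chi\xi^\chi$ on $U$. The characters in $Q$ embed the smooth toric variety of $\overline\Sigma$. By the local description of $Y$, these reductions form a very ample linear system on $Y$, of class $H=mA+E_\lambda$.

A general choice of $n-1$ of them cuts out a smooth connected good curve $B\subset Y$. The corresponding sections on $\fX_\eta$ cut out a projective scheme. By the Jacobian criterion, its intersection with $\tau^{-1}(v)$ is the generic fiber of a smooth formal curve in $\mathfrak W$ with special fiber $B\cap U$. Let $C$ be the normalization of the union of its one-dimensional components. Exactly one point of $C$ over $v$ has non-closed reduction in $U$, and its residue curve is $B$. So in the proof of Proposition \ref{prop:necessary} all the other framed curves are constant maps to $U$. The star of the proper curve $C$ is therefore $\sum_u(H^{n-1}\cdot E_u)[u]$.

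Suppose that a $\Sigma$-linear $\phi$ pairs to zero with all these stars. Then $E_\phi\cdot(mA+E_\lambda)^{n-1}$ vanishes on a Zariski dense set of pairs $(m,\lambda)$, hence identically. If $n\ge2$, differentiating in the direction of an extension of $\phi$ to $\overline\Sigma$ also gives $E_\phi^2\cdot H^{n-2}=0$. By the Hodge index theorem $E_\phi$ is numerically trivial; this is clear if $n=1$. Thus $\langle\mu,\phi\rangle=E_\phi\cdot\beta=0$. By linear duality, $\mu$ lies in the $\Q$-span of these stars.
\end{proof}

\section{Balancing inequalities in terms of volumes}\label{sec:ineq}

By the duality theorem of \cite{BDPP}, a divisor which is not pseudo-effective has negative degree on some movable curve. We need such a curve for which, in addition, very little of the intersection with the boundary takes place at the corners. We obtain it from the relation between derivatives of the volume, restricted volumes and moving intersection numbers found in \cite{BFJ,ELMNP}. For other constructions of curves from positive intersection products, see \cite{BH,Wu}.

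Let $V$ be a smooth projective variety of dimension $r\ge2$ over $\widetilde k$. For a big $\Q$-divisor $L$ and $m=l!$ with $l$ large, let $\pi_m\colon V_m\to V$ be the normalized blow-up of the base ideal of $|mL|$. Let $A_m$ be the base point free moving part of $\pi_m^*(mL)$. Limits in $m$ are taken along this sequence. We use two results, valid in every characteristic.

\begin{enumerate}[(a)]
\item The volume is continuous on $N^1(V)_\R$ and continuously differentiable on the big cone, with differential $r\langle L^{r-1}\rangle$ at $L$ (\cite[Theorem A]{BFJ}, \cite{Cut1}). Here the positive intersection product satisfies
\[\langle L^{r-1}\rangle\cdot M=\lim_mm^{1-r}A_m^{r-1}\cdot\pi_m^*M.\]
This agrees with its definition by nef minorants of $L$ on birational models, because every ample $\Q$-divisor below $L$ is below some $A_m/m$.
\item Let $R_\bullet$ be a graded linear series on a projective variety of dimension $d$, with positive volume $\limsup_q d!\dim R_q/q^d$. Then this volume equals
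\[\lim_m\lim_q\frac{d!\,\dim(R_m)^q}{(mq)^d},\]
where $(R_m)^q$ is the span of $q$-fold products (\cite[Theorem 5]{KK}, \cite[Theorem 8.2]{Cut2}).
\end{enumerate}

For a prime divisor $F\subset V$, let $\vol_{V|F}(L)$ be the volume of the series formed by the images $R_m$ of $H^0(V,mL)\to H^0(F,mL)$. Let $F'\subset V_m$ be the strict transform. If $R_m\ne0$, then $(R_m)^q$ embeds in $H^0(F',qA_m)$. So (b) gives
\begin{equation}\label{eq:restricted}
\liminf_mm^{1-r}A_m^{r-1}\cdot F'\ge\vol_{V|F}(L),
\end{equation}
which is also clear when the right side is zero.

\begin{lem}\label{lem:corners}
Let $V$ be a smooth projective variety of positive dimension, and $F=\sum_jF_j$ a sum of distinct prime divisors. For a smooth connected projective curve $B\to V$ not mapping into $F$, let $e(B)$ be the sum of $\ord_p(F)$ over the points $p$ whose image lies on at least two of the $F_j$. Let $M$ be a $\Q$-divisor and $\Lambda>0$. If $M\cdot B+\Lambda e(B)\ge0$ for all such $B$, then $M$ is pseudo-effective.
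\end{lem}
\begin{proof}
If $\dim V=1$, take $B=V$. Let $r=\dim V\ge2$ and suppose that $M$ is not pseudo-effective. Choose a very ample $H$ such that all the $H-F_j$ are very ample. The function $\vol(H+tM)$ is positive at $t=0$ and vanishes for large $t$. By (a), there is a big $\Q$-divisor $L_0$ on this ray with $\langle L_0^{r-1}\rangle\cdot M<0$.

Put $L_t=L_0+tH$ for rational $t>0$, and let $m$ be sufficiently divisible. For $1\le s\le mt$, the divisor $mtH-sF_j$ has a section which does not vanish identically on $F_j$. Multiplication by it embeds the restriction to $F_j$ of $H^0(V,mL_0+sF_j)$ into that of $H^0(V,mL_t)$. The former has dimension $h^0(mL_0+sF_j)-h^0(mL_0+(s-1)F_j)$. Summing over $s$ and letting $m$ grow, we get
\[\vol(L_0+tF_j)-\vol(L_0)\le rt\vol_{V|F_j}(L_t).\]
By (a), it follows that
\[\liminf_{t\to0}\vol_{V|F_j}(L_t)\ge\langle L_0^{r-1}\rangle\cdot F_j=\lim_{t\to0}\langle L_t^{r-1}\rangle\cdot F_j.\]
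Hence $L=L_t$ satisfies, for small $t$,
\begin{equation}\label{eq:negative}
\langle L^{r-1}\rangle\cdot M+\Lambda\sum_j\Big(\langle L^{r-1}\rangle\cdot F_j-\vol_{V|F_j}(L)\Big)<0.
\end{equation}

Let $\Gamma_m$ be the intersection cycle of $r-1$ general members of $|A_m|$, for this $L$. It has no component in $\pi_m^{-1}(F)$, and can be chosen to avoid any given closed subset of codimension two. Since $V$ is normal, $\pi_m$ is an isomorphism over the generic point of $F_j$. So we may assume that $\Gamma_m$ meets $F_j'$ only at points where $\pi_m$ is an isomorphism and whose image lies on no other component of $F$. These points contribute $A_m^{r-1}\cdot F_j'$ to $\Gamma_m\cdot\pi_m^*F_j$, and nothing to $e$. Extending $e$ additively to cycles by normalizing their components, we obtain
\[e(\Gamma_m)\le\sum_j\big(A_m^{r-1}\cdot\pi_m^*F_j-A_m^{r-1}\cdot F_j'\big).\]
By (a), \eqref{eq:restricted} and \eqref{eq:negative}, we have $\pi_m^*M\cdot\Gamma_m+\Lambda e(\Gamma_m)<0$ for large $m$. Some component of $\Gamma_m$ contradicts the hypothesis.
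\end{proof}

Equip the real vector space with basis $[u]$, for $u\in\Theta$ primitive, with the norm $|\cdot|$. Its continuous linear forms are the positively homogeneous functions $\psi$ on the integral points of $\Theta$ such that $|\psi(w)|/\|w\|$ is bounded. Such a function need not be continuous on $\Theta$. We call it a \emph{constraint} if $\langle\mu(B),\psi\rangle\ge0$ for all framed curves $B$.

\begin{lem}\label{lem:HB}
A star $\mu$ is almost realizable if and only if $\langle\mu,\psi\rangle\ge0$ for every constraint $\psi$.
\end{lem}
\begin{proof}
Necessity follows from Theorem \ref{thm:main} and continuity. Conversely, by the Hahn--Banach theorem and Theorem \ref{thm:main}, the inequalities imply that $\mu$ lies in the closed convex cone generated by the realizable stars. So for rational $\eps>0$ there are $N\ge1$ with $\eps N\in\Z$ and a realizable $\mu'$ with $|\mu'-N\mu|\le\eps N$.

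Fix $\Sigma$ adapted to $\mu$. A general complete intersection curve of very ample divisors on $Y_\Sigma$ gives a realizable star $\omega$ with $\omega(u)\ge1$ on $\supp\mu$. Then $\nu=\mu'+\eps N\omega-N\mu$ has non-negative coefficients, $N\mu+\nu$ is realizable, and $|\nu|\le\eps N(1+|\omega|)$.
\end{proof}

Let $\rho\colon V\to Y_\Sigma$ be a morphism from a smooth projective variety of positive dimension, whose image meets $U$. Let $F_j$ be the components of $F=\rho^{-1}(\partial Y)$, and put $w(F_j)=\sum_u\ord_{F_j}(\rho^*E_u)\,u\in\Theta$.

\begin{lem}\label{lem:psef}
Let $\psi$ be a constraint, and let $\phi$ be $\Sigma$-linear with $\phi(w(F_j))\ge\psi(w(F_j))$ for all $j$. Then $\rho^*E_\phi$ is pseudo-effective.
\end{lem}
\begin{proof}
A curve $B\to V$ not mapping into $F$ is a framed curve, with $w(p)=\sum_j\ord_p(F_j)\,w(F_j)$. If the image of $p$ lies on at most one $F_j$, then $\psi(w(p))\le\phi(w(p))$ by homogeneity. At every point we have $\psi(w(p))-\phi(w(p))\le\Lambda\ord_p(F)$, for a constant $\Lambda$ independent of $B$ and $p$. By \eqref{eq:contact},
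\[0\le\langle\mu(B),\psi\rangle\le\rho^*E_\phi\cdot B+\Lambda e(B).\]
We conclude by Lemma \ref{lem:corners}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
The functions $\phi$ in (ii) are constraints by \eqref{eq:contact}, which proves necessity there. For the other assertions, suppose that $\mu$ is not almost realizable. By Lemma \ref{lem:HB} there is a constraint $\psi$ with $\langle\mu,\psi\rangle<0$. For $\Sigma$ adapted to $\mu$, choose a $\Sigma$-linear $\phi$ with $\phi\ge\psi$ on $\Sigma(1)$ and $\langle\mu,\phi\rangle<0$. Lemma \ref{lem:psef}, applied to the identity of $Y$, shows that $E_\phi$ is pseudo-effective. This proves (i).

For (ii), choose $\Sigma$ so that no two vectors of $\supp\mu$ lie in a common cone. Let $\delta$ be the $\Sigma$-linear function equal to $0$ on $\supp\mu$ and to $1$ on the rest of $\Sigma(1)$. It is positive outside the origin and the rays through $\supp\mu$. Let $\lambda$ be the $\Sigma$-linear function with $E_\lambda=\partial Y$. Fix a small rational $\eta>0$, so that the functions
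\[\phi_t=\phi+\eta\lambda+t\delta\qquad(t\in\Z_{\ge0})\]
satisfy $\langle\mu,\phi_t\rangle<0$. This number does not depend on $t$. It remains to prove the following claim for $Z=U$.

\emph{For every closed subset $Z\subset U$ and all large $t$, the divisor $E_{\phi_t}$ has non-negative degree on every irreducible curve of $Y$ with generic point in $Z$.}

These degrees are non-decreasing in $t$. By noetherian induction we may assume that $Z$ is irreducible of positive dimension and that the claim holds for its proper closed subsets. By \cite{dJ}, there is a generically finite surjection $\rho$ from a smooth projective variety $V$ onto the closure of $Z$. Each of the finitely many vectors $w(F_j)$ either is a multiple of a vector of $\supp\mu$ or satisfies $\delta(w(F_j))>0$. So for large $t$ we have $\phi+t\delta\ge\psi$ at all of them. Fix such a $t$. Then $\rho^*E_{\phi+t\delta}$ is pseudo-effective by Lemma \ref{lem:psef}.

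If $D_I^\circ$ is affine, then so is $Z$. Generators of its coordinate ring pull back to functions with poles only on $\rho^{-1}(\partial Y)$, and they define a generically finite map. So $\rho^*\partial Y$ is big. Hence $\rho^*E_{\phi_t}$ is big, and is $\Q$-linearly equivalent to an effective divisor. If instead $n\le2$, then the pseudo-effective divisor $\rho^*E_{\phi_t}$ is the sum of a nef divisor and an effective one, by Zariski decomposition.

In both cases there is a proper closed subset $G\subset V$ containing every irreducible curve on which $\rho^*E_{\phi_t}$ is negative. A curve with generic point in $Z\setminus\rho(G)$ is the image of a curve of $V$ not contained in $G$, so $E_{\phi_t}$ is non-negative on it. The induction hypothesis applies to $Z\cap\rho(G)$, and the claim follows.
\end{proof}

\section{From divisor classes to curves on anticanonical surfaces}\label{sec:K3}

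Let $v$ be of Looijenga type. If $D_I$ is a point or $\mathbf P^1$, the construction of Section \ref{sec:toroidal} gives a toric surface $Y$ with its toric boundary. If $D_I$ is a surface, $Y$ is obtained from it by blowing up nodes of the boundary. In all cases $Y$ is rational, and $\partial Y$ is an anticanonical cycle of smooth rational curves.

\begin{lem}\label{lem:nef}
Let $\beta$ be an integral nef divisor on $Y$. There is a good cycle with the same intersection numbers as $\beta$ against all the $E_u$.
\end{lem}
\begin{proof}
An effective divisor avoiding the nodes of $\partial Y$ is good. Put $d=\beta\cdot\partial Y$. If $d=0$, take the zero cycle. If $d\ge2$, take a general member of $|\beta|$. Indeed, by Harbourne \cite[Theorem III.1]{Har}, on a smooth projective rational surface with an effective anticanonical divisor, a nef class of anticanonical degree at least $2$ is base point free, in any characteristic.

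Let $d=1$. Then $\beta^2$ is odd by Riemann--Roch, so $\beta$ is nef and big. Riemann--Roch also gives an effective divisor $G\in|\beta|$. By the Hodge index theorem $G$ is numerically $1$-connected, so $h^0(\cO_G)=1$ by Ramanujam's lemma. As $H^1(\cO_Y)=0$, we get $H^1(Y,-\beta)=0$, and then $H^1(Y,\beta-\partial Y)=0$ by Serre duality. Every section of $\beta|_{\partial Y}$ therefore extends to $Y$.

The bundle $\beta|_{\partial Y}$ has degree $1$ on one component and $0$ on the others, so it has a non-zero section. If this section vanished at a node, it would vanish on the whole chain of components of degree $0$. It would then vanish at two points of the remaining component, hence everywhere. So an extension of this section defines a good cycle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K3}]
(i) Suppose that $\mu$ is realizable. Take a good cycle as in Lemma \ref{lem:good}, and discard the components disjoint from $\partial Y$. The remaining components have negative canonical degree, so by adjunction each is nef or a $(-1)$-curve. Conversely, a $(-1)$-curve meeting $U$ has intersection number $1$ with $\partial Y$, and is therefore good. We conclude by Lemmas \ref{lem:nef} and \ref{lem:good}.

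(ii) Realizable stars are balanced by Theorem \ref{thm:main}. Let $\mu$ be balanced, and choose $\Sigma$ and $\beta$ as in Lemma \ref{lem:class}. In the toric case, $\beta$ is non-negative on the invariant curves $E_u$, so it is nef and (i) applies.

In the other case $\partial Y$ is negative definite. Let $A$ be an ample divisor. There are unique $a_u\in\Q$ such that $H=A+\sum_ua_uE_u$ is orthogonal to all the $E_u$. They are non-negative, because $\sum_ua_uE_u$ has negative degree on each curve of a negative definite configuration. Choose $N>0$ such that $NH$ is integral and $\beta+NA$ is ample. Then $\beta+NH$ has degree $\mu(u)\ge0$ on $E_u$. On every other irreducible curve, its degree is at least that of $\beta+NA$. So $\beta+NH$ is nef, and $\mu$ is realizable by (i).
\end{proof}

\end{document}
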